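\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Largest current of a parametric pump at finite frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a limit on the current of a parametric electron pump that holds to all orders in the pumping amplitude. For noninteracting electrons driven by sinusoidal potentials of amplitudes $V_i$, the current is at most $q\sum_i|V_i|\min(\kappa/4\hbar,\,\omega/4\pi k_BT)$, where $\kappa=\max_x(\sin^2x)/x\approx0.7246$. This holds for every scatterer, frequency, temperature and choice of phases. Neither constant can be lowered, and both are approached by chains with a single pumping parameter. A noiseless pump needs a total amplitude of $\hbar\omega$ for each electron delivered per cycle. The mechanism behind the frequency independent limit is a periodic dressing of the Fermi sea, which prevents counter-rotating processes from raising the largest current.
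\end{abstract}

\maketitle

A parametric pump turns periodic gate voltages into a dc current between reservoirs held at the same electrochemical potential. In the adiabatic regime the current is fixed by the area that two parameters enclose~\cite{brouwer}, and it vanishes when they move in phase. Prompted by the experiment of Ref.~\cite{switkes}, Wang, Wang and Guo~\cite{wwg} calculated the current at finite frequency to second order in the amplitude. They found that photon assisted processes allow pumping with in-phase driving and even with one parameter. Formulas valid to all orders followed~\cite{moskalets,wwg2,kohler}, and particular devices have been optimized~\cite{strass,potanina19}. These works leave open how large the current can be for given gate amplitudes. The second order result is no guide, because its coefficient grows without limit as a resonance is made narrow. The general inequalities that we know of answer other questions. They relate the current to the dissipation or the noise~\cite{avron,potanina21,blasi}, which must be found for each device, or to the full hopping amplitudes of the lattice~\cite{ot}, which need not be small when the drive is.

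In this letter we obtain the limit for noninteracting electrons. It involves only the frequency, the temperature and the total amplitude $\cV=\sum_i|V_i|$, and it is linear in $\cV$. At zero temperature the supremum of the current over all pumps is exactly $\kappa q\cV/4\hbar$, at every frequency. At high temperature the supremum of the charge per cycle tends to $q\cV/2k_BT$. We construct one-parameter pumps that approach both values. Ref.~\cite{wwg} observed in an example that one parameter pumps about as well as two. Our result shows that, in these two regimes, no number of parameters and no choice of phases gives more current per unit amplitude than one parameter can.

Our model has a scattering region with finitely many sites and an arbitrary Hermitian Hamiltonian, coupled to finitely many leads. Each lead is a uniform semi-infinite chain with its own site energy and nonzero hopping. The leads are divided into a left and a right group. We set $\hbar=k_B=1$, omit spin, and write $q$ for the magnitude of the electron charge. The single particle Hamiltonian is
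\begin{align}
h(t)&=h_0+h_T+W(t),\label{ham}\\
W(t)&=\sum_iV_i\cos(\omega t+\varphi_i)|i\rangle\langle i|
=we^{-i\omega t}+w^\dagger e^{i\omega t}.\nonumber
\end{align}
Here $h_0$ describes the disconnected parts, $h_T$ couples the end sites of the leads to the scattering region, and $\omega>0$. At $t=0$ the one-particle density matrix is $\rho_0=f(h_0)$, where $f$ is the Fermi function with chemical potential $\mu$ and temperature $T$. Let $U(t,s)$ be the propagator, let $U=U(t,0)$, and let $P_R$ project on the right leads. The number of electrons that has entered these leads has mean and variance
\begin{equation}
Q(t)=\Tr\rho_0A,\qquad D(t)=\Tr\rho_0A(1-\rho_0)A,
\label{QD}
\end{equation}
where
\begin{equation}
A=U^\dagger P_RU-P_R=i\!\int_0^t\!ds\,U(s,0)^\dagger[h_T,P_R]U(s,0).
\label{A}
\end{equation}
Thus $\|A\|\le1$, and the trace norm $\|A\|_1$ grows at most linearly in $t$. The pumped current is $I_p=q\lim_{t\to\infty}Q/t$. Our bounds hold for the upper limit of $|Q|/t$, so no assumption about the approach to a steady state is needed.

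At zero temperature the drive will enter only through
\begin{equation}
b=\sup_P\|(1-P)wP\|_1\le\cV/4,
\label{b}
\end{equation}
where $P$ runs over orthogonal projectors. The inequality holds because site $i$ contributes at most $\frac12|V_i|\,\|(1-P)|i\rangle\|\,\|P|i\rangle\|\le|V_i|/4$.

The central step is to construct a periodic Fermi sea that nearly solves the equation of motion. Cut the leads to length $\ell$, so that the space has finite dimension $d$, and let $\Pi_0$ be the Fermi sea of the truncated $h_0$, a projector of rank $k$. Angular brackets denote the average over a period. We claim that there is a periodic, absolutely continuous family $P(t)$ of projectors of rank $k$ such that
\begin{align}
\big\langle\|\dot P+i[h(t),P]\|_1\big\rangle&\le2b,\label{sea1}\\
\big\langle\Tr h(t)P\big\rangle&\le\Tr(h_0+h_T)\Pi_0.\label{sea2}
\end{align}
No smallness of $\cV/\omega$ and no energy gap are assumed.

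To prove this, put $z=e^{i\omega t}$ and consider $d\times k$ matrices of orbitals $F(t)=\sum_{n\ge0}F_nz^n$ that contain no negative harmonics. With $S=F^\dagger F-1$ and $\lambda\ge1$, we minimize
\begin{equation}
\mathcal{A}[F]=\langle\Tr F^\dagger hF\rangle+\omega\sum_{n\ge0}n\Tr F_n^\dagger F_n
+\frac\lambda2\langle\Tr S^2\rangle .
\label{action}
\end{equation}
The first two terms are the expectation value of the Floquet operator $K=h(t)-i\partial_t$, and the last enforces orthonormality as $\lambda\to\infty$~\cite{noteaction}. A constant orthonormal basis of $\Pi_0$ gives $\mathcal{A}=\Tr(h_0+h_T)\Pi_0$. With $\Lambda=\sup_t\|h(t)\|$, the first term is at least $-\Lambda k-\Lambda(k\langle\Tr S^2\rangle)^{1/2}$. Hence, wherever $\mathcal{A}$ does not exceed this trial value, both $\lambda\langle\Tr S^2\rangle$ and the Sobolev $H^{1/2}$ norm of $F$ are bounded independently of $\lambda$. On the circle, $H^{1/2}$ is compactly embedded in $L^p$ for every finite $p$, so a minimizer exists.

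Varying each $F_n$ shows that
\begin{equation}
Y=KF+\lambda FS
\label{Y}
\end{equation}
has only strictly negative harmonics, $Y=\sum_{n\le-1}Y_nz^n$. Since $F\in L^6$, it follows that $\dot F$ and $Y$ are square integrable. Now $F^\dagger Y$ has only strictly negative harmonics, $Y^\dagger F$ has only strictly positive ones, and Eq.~(\ref{Y}) gives $F^\dagger Y-Y^\dagger F=-i\dot S$. Therefore
\begin{equation}
Y^\dagger F=-\omega\sum_{n>0}nS_nz^n .
\label{YF}
\end{equation}
The only negative harmonic of $KF$ is $z^{-1}wF_0$. Multiplying Eq.~(\ref{Y}) by $Y^\dagger$, averaging, and using $S_{-n}=S_n^\dagger$, we obtain the matrix identity
\begin{equation}
\langle Y^\dagger Y\rangle+\lambda\omega\sum_{n>0}nS_nS_n^\dagger=Y_{-1}^\dagger wF_0 .
\label{key}
\end{equation}
Both terms on the left are nonnegative. The trace of Eq.~(\ref{key}) gives $\langle\Tr Y^\dagger Y\rangle\le\Tr F_0^\dagger w^\dagger wF_0$, which is bounded independently of $\lambda$. We also note that $\lambda$ cancels from the equation for $FF^\dagger$:
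\begin{equation}
\partial_t(FF^\dagger)+i[h,FF^\dagger]=i(YF^\dagger-FY^\dagger).
\label{eom}
\end{equation}

Let $\lambda\to\infty$ at fixed $\ell$, along a sequence on which $F$ converges in $L^2$ to some $\Theta$ and $Y$ converges weakly in $L^2$. We keep the name $Y$ for the limit. Since $S\to0$, we have $\Theta^\dagger\Theta=1$, so $P=\Theta\Theta^\dagger$ is a projector of rank $k$. Dropping the two nonnegative terms of Eq.~(\ref{action}) gives Eq.~(\ref{sea2}). Every Fourier coefficient in Eq.~(\ref{YF}) tends to zero, so $\Theta^\dagger Y=0$. Equation~(\ref{eom}) passes to the limit in the sense of distributions. It shows that $P$ is absolutely continuous and, because $\Theta^\dagger Y=0$, that
\begin{equation}
\|\dot P+i[h,P]\|_1=2\|Y\|_1 .
\label{res}
\end{equation}

It remains to estimate $Y$. By weak lower semicontinuity, Eq.~(\ref{key}) becomes
\begin{equation}
Y_{-1}^\dagger Y_{-1}\le\langle Y^\dagger Y\rangle\le Y_{-1}^\dagger w\Theta_0\equiv M^2,\qquad M\ge0 .
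\label{M}
\end{equation}
Thus $Y_{-1}=CM$ with $\|C\|\le1$, where $C$ vanishes on the kernel of $M$ and has the same range as $Y_{-1}$. Then $M^2=MC^\dagger w\Theta_0$ implies $M=C^\dagger w\Theta_0$. The coefficient of $z^{-1}$ in $\Theta^\dagger Y=0$ reads $\Theta_0^\dagger Y_{-1}=0$. Hence the range of $C$ is orthogonal to that of $\Theta_0$. Let $P_*$ project on the latter. Since $\Tr\sqrt X$ is concave and increasing in $X$, and $\|\Theta_0\|\le1$,
\begin{equation}
\langle\|Y\|_1\rangle\le\Tr M=\Tr C^\dagger(1-P_*)wP_*\Theta_0\le b .
\end{equation}
With Eq.~(\ref{res}), this proves Eq.~(\ref{sea1}).

To convert this estimate into a current we use principal angles, in the manner of quantum speed limits~\cite{noteangles}. For a projector $\Pi$, let $p_1\ge p_2\ge\dots$ be the eigenvalues of $P_R\Pi P_R$ on the right leads. Write $p_a=\sin^2\theta_a$ with $0\le\theta_a\le\pi/2$, and define $\dist(\Pi,\Pi')=\sum_a|\theta_a-\theta_a'|$. We need two inequalities,
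\begin{align}
\dist(\Pi,\Pi')&\le\frac12\int ds\,\|\partial_s\Pi_s\|_1,\label{path}\\
\dist(\Pi,\Pi')&\le\frac\pi2\big(d\,\|\Pi-\Pi'\|_1\big)^{1/2},\label{holder}
\end{align}
where $\Pi_s$ is any absolutely continuous path of projectors from $\Pi$ to $\Pi'$.

For the first, perturbation theory gives $\partial_sp_a=\langle x_a|\partial_s\Pi_s|x_a\rangle$ for almost every $s$, with a suitable orthonormal eigenbasis $x_a$. For $0<p_a<1$, the vectors $u_a=\Pi_sx_a/\sqrt{p_a}$ are orthonormal, and so are the vectors $v_a=(1-\Pi_s)x_a/\sqrt{1-p_a}$. The derivative of a projector only connects its range with its kernel. Hence $\partial_s\theta_a=\operatorname{Re}\langle v_a|\partial_s\Pi_s|u_a\rangle$, and
\[
\sum_a|\partial_s\theta_a|\le\|(1-\Pi_s)(\partial_s\Pi_s)\Pi_s\|_1=\tfrac12\|\partial_s\Pi_s\|_1 .
\]
We integrate this with the angles clipped to $[\epsilon,\pi/2-\epsilon]$, which makes them absolutely continuous, and let $\epsilon\to0$. Equation~(\ref{holder}) follows from $\sin^2(\theta_a-\theta_a')\le|p_a-p_a'|$, the Schwarz inequality, and Lidskii's inequality $\sum_a|p_a-p_a'|\le\|\Pi-\Pi'\|_1$~\cite{bhatia}.

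Now set $T=0$ and choose $\ell=\lceil3\Lambda t\rceil$, with $\Lambda$ taken for the infinite system. On vectors near the contacts, the Dyson series of the infinite and truncated systems agree below order $\ell$. By Eq.~(\ref{A}), truncation then changes $A$ by an amount that is exponentially small in trace norm. Equation~(\ref{QD}) can therefore be evaluated with the truncated $A$ and the restriction of $\rho_0$ to the truncated system.

Next, any $0\le\rho\le1$ whose excitation energy $\mathcal{E}(\rho)=\Tr(h_0-\mu)(\rho-\Pi_0)$ is $o(\ell)$ satisfies
\begin{equation}
\|\rho-\Pi_0\|_1=o(\ell).
\label{rigid}
\end{equation}
Indeed, in the eigenbasis of $h_0$ we have $\mathcal{E}=\sum_a|\epsilon_a-\mu|r_a$, with $r_a=|(\rho-\Pi_0)_{aa}|\le1$. For any $\eta>0$, $\sum_ar_a$ is at most $\mathcal{E}/\eta$ plus the number of levels within $\eta$ of $\mu$. No lead has a flat band, so the limiting fraction of such levels vanishes with $\eta$. Hence $\Tr(\rho-\Pi_0)^2\le\sum_ar_a=o(\ell)$, and the Schwarz inequality gives Eq.~(\ref{rigid}).

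This applies to the restriction of $\rho_0$, whose energy per lead site tends to the same integral over the filled band as that of $\Pi_0$. So $\rho_0$ may be replaced by $\Pi_0$ in Eq.~(\ref{QD}), with errors $o(t)$. It also applies to $P(s)$, uniformly in $s$. Equation~(\ref{sea2}) gives $\langle\mathcal{E}(P)\rangle\le2\|h_T\|_1+2\|w\|_1$, and
\[
|\partial_s\mathcal{E}(P)|\le\|h_0\|\big(\|\dot P+i[h,P]\|_1+2\|h_T+W\|_1\big).
\]
By Eq.~(\ref{sea1}), $\mathcal{E}(P(s))$ is therefore bounded independently of $s$ and $\ell$.

We now pass from the true state $U\Pi_0U^\dagger$ to $UP(0)U^\dagger$, then to $P(t)$, and then to $\Pi_0$. The first and last steps have distance $o(t)$, by Eqs.~(\ref{holder}) and (\ref{rigid}). For the middle step we use the path $\Pi_s=U(t,s)P(s)U(t,s)^\dagger$, whose derivative is unitarily equivalent to $\dot P+i[h,P]$. By Eqs.~(\ref{sea1}) and (\ref{path}), its contribution is at most $b(t+2\pi/\omega)$. Let $\delta_a$ be the change of $\theta_a$ from $\Pi_0$ to $U\Pi_0U^\dagger$. Since $\Pi_0$ commutes with $P_R$, all the initial angles are $0$ or $\pi/2$, and we arrive at
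\begin{align}
\sum_a|\delta_a|&\le bt+o(t),\label{budget}\\
Q&=\sum_a\operatorname{sgn}(\delta_a)\sin^2\delta_a+o(t),\label{Q}\\
D&=\sum_a\sin^2\delta_a\cos^2\delta_a+o(t).\label{D}
\end{align}
With $\sin^2\delta\le\kappa|\delta|$, this gives $|I_p|\le q\kappa b$. Here $\kappa=\sin^2x_*/x_*\approx0.7246$, where $x_*\approx1.1656$ solves $\tan x_*=2x_*$. At $T>0$, the function $f$ is an average of step functions with weight $-f'$. Since $Q$ is linear in $\rho_0$ and $|Q|/t$ is uniformly bounded, Fatou's lemma extends the bound to every temperature.

A second limit takes over at high temperature. We have $-f'(E)=\int ds\,\chi(s)e^{is(E-\mu)}$, where $\chi(s)=Ts/(2\sinh\pi Ts)$ is positive and has integral $1/4T$. For any differentiable family of Hermitian matrices $h$,
\[
\partial_tf(h)=-\!\int\!ds\,\chi(s)\!\int_0^1\!dr\,e^{irs(h-\mu)}\,\dot h\,e^{i(1-r)s(h-\mu)},
\]
so that $\|\partial_tf(h)\|_1\le\|\dot h\|_1/4T$~\cite{peller}. In the truncated system put $\rho(t)=U\rho_0U^\dagger$. The time derivative of $U^\dagger[\rho(t)-f(h(t))]U$ is $-U^\dagger[\partial_tf(h)]U$. Also $\|f(h(t))-f(h_0)\|_1\le\|h_T+W\|_1/4T$. Because $\rho(t)-\rho_0$ is traceless,
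\begin{equation}
|Q|\le\frac12\|\rho(t)-\rho_0\|_1\le\frac1{8T}\int_0^t\!ds\,\|\dot W\|_1+O(1).
\label{thermal}
\end{equation}
This is uniform in $\ell$, so we may let $\ell\to\infty$ at fixed $t$. Using $\langle\|\dot W\|_1\rangle=2\omega\cV/\pi$ and restoring units, we reach our main result~\cite{notegeneral}:
\begin{equation}
|I_p|\le q\,\cV\,\min\left(\frac{\kappa}{4\hbar},\ \frac{\omega}{4\pi k_BT}\right).
\label{main}
\end{equation}

Before showing that Eq.~(\ref{main}) is sharp, we compare it with the earlier theories. For $\omega\to0$ it limits the adiabatic charge per cycle to $q\cV/2k_BT$. At finite frequency it marks where the second order formula of Ref.~\cite{wwg} must fail. For two levels of width $\Gamma$ separated by $\omega$, that formula gives a current of order $qV^2/\Gamma$, and Eq.~(\ref{main}) forbids this growth once $\Gamma\ll V$. No combination of resonances or multiphoton processes can give more than about $44$~pA per $\mu$eV of total amplitude and per spin direction.

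The physical picture is as follows. The gates rotate filled orbitals into empty ones at a total angular speed of at most $b$. An orbital rotated by $\delta$ transfers an electron with probability $\sin^2\delta$, so the best yield per unit angle is obtained by replacing the orbital at $\delta=x_*$, before the transfer is complete. If rotation were measured from the static Fermi sea, both $we^{-i\omega t}$ and $w^\dagger e^{i\omega t}$ would count, and the same argument would give $\cV/\pi$ in place of $\cV/4$. The positive harmonics of $\Theta$ absorb the counter-rotating term, and by Eq.~(\ref{key}) what remains is controlled by a single matrix element of $w$. The rotating wave value of the speed is thus an upper limit even where the rotating wave approximation fails.

Complete transfer is slower, and this fixes the amplitude needed for quantized pumping. For $0\le\delta\le\pi/2$ we have $1-\cos\delta\le2\delta/\pi$ and $(1-\cos\delta)^2\le(1-\cos\delta)\sin^2\delta$. Writing $\sin^2\delta=(1-\cos\delta)+\cos\delta\,(1-\cos\delta)$, we find
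\[
\sin^2\delta\le2\delta/\pi+(2\delta/\pi)^{1/2}\sin\delta\cos\delta .
\]
Let $Q_c$ and $D_c$ be the mean and variance per cycle at $T=0$. Equations~(\ref{budget})--(\ref{D}) and the Schwarz inequality give
\begin{equation}
|Q_c|\le\frac{\cV}{\hbar\omega}+\left(\frac{\cV D_c}{\hbar\omega}\right)^{1/2}.
\label{noise}
\end{equation}
A noiseless pump therefore requires $\cV\ge|Q_c|\hbar\omega$.

We now turn to a specific model, a nearest neighbor chain with one pumping parameter $V\cos\omega t$, and set $\mu=0$. Its central part has $N=n+1$ sites, and the gate acts on site 1. We choose the site energies and hoppings so that the levels are $\epsilon_m=(m-n/2)\omega$, for $m=0,\dots,n$, with eigenvectors obeying $\psi_m(1)=N^{-1/2}$. Such a chain exists by the inverse spectral theorem for Jacobi matrices~\cite{teschl}. For $n=1$ it is a pair of sites with hopping $\omega/2$.

A left wire with site energy $\epsilon_0$ is attached to site 1 with amplitude $a_1/\psi_0(1)$. A right wire with site energy $\epsilon_n$ is attached to site $N$ with amplitude $a_1/\psi_n(N)$. Both have hoppings $a_2,a_3,\dots$ going outward. All the $a_j$ are proportional to $V$ and are constant beyond some $j=J$, and the nonuniform portion is counted in the scattering region. The wires act as energy filters~\cite{notefilter}.

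Let $h_\omega$ consist of the central chain and the site energies of the wires. It commutes with $P_R$. In the frame rotating with $h_\omega$, the Hamiltonian is $\bar h+h'(t)$. The average $\bar h$ is an infinite chain with zero site energies and hoppings
\begin{equation}
\dots,a_2,a_1,\underbrace{\tau,\dots,\tau}_{n},a_1,a_2,\dots,\qquad\tau=\frac{V}{2(n+1)} .
\label{chain}
\end{equation}
The remainder $h'$ is periodic, has zero mean, and has trace norm $O(V)$. Hence $X=\int_0^th'ds$ has trace norm $O(V/\omega)$. Since $\|\bar h\|=O(V)$, the further transformation $e^{iX}$ turns the Hamiltonian into $\bar h$ plus a term of trace norm $O(V^2/\omega)$. By Duhamel's formula, $A$, $Q$ and $D$ differ from their values for $\bar h$ by $O(1)+O(tV^2/\omega)$.

In the static problem the reservoirs have distributions $f(E+\epsilon_0)$ and $f(E+\epsilon_n)$. The time averaged current is the Landauer integral of their difference times the transmission $\mathcal{T}(E)$ of the chain (\ref{chain})~\cite{ajpp}. As $|E|=O(V)$, this difference is $\tanh(n\omega/4T)+O(V/\omega)$, uniformly in $T$. Thus, for fixed $n$ and fixed ratios $a_j/V$,
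\begin{equation}
I_p=q\tanh\frac{n\omega}{4T}\int\frac{dE}{2\pi}\,\mathcal{T}(E)+O\!\left(\frac{qV^2}{\omega}\right).
\label{model}
\end{equation}

First take all $a_j=\tau$. Then $\mathcal{T}=1$ for $|E|<2\tau$, and
\begin{equation}
\lim_{V\to0}\frac{I_p}{qV}=\frac{\tanh(n\omega/4T)}{\pi(n+1)} .
\label{ladder}
\end{equation}
For $1\ll n\ll T/\omega$ this approaches $\omega/4\pi T$, the second constant in Eq.~(\ref{main}). The best high temperature pump is thus approached by a ladder in which each electron absorbs many photons.

Next take $n=1$, so that $\tau=V/4$, and choose
\begin{equation}
a_j=\beta\sqrt{\frac{j^2-\gamma^2}{4j^2-1}},\qquad\beta=\frac\tau\gamma,\qquad0<\gamma<1 .
\label{aj}
\end{equation}
The surface Green's function of either half of the chain is $g=1/(E-a_1^2/(E-a_2^2/(E-\cdots)))$. Laguerre's continued fraction~\cite{laguerre} sums it to
\begin{equation}
\tau g(E)=\tanh\zeta,\qquad\zeta=\frac\gamma2\ln\frac{E+\beta}{E-\beta}.
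\end{equation}
Inside the band $|E|<\beta$ we have $\operatorname{Im}\zeta=-\pi\gamma/2$, and therefore
\begin{equation}
\mathcal{T}=\frac{4\tau^2(\operatorname{Im}g)^2}{|1-\tau^2g^2|^2}=\sin^2(2\operatorname{Im}\zeta)=\sin^2\pi\gamma .
\label{flat}
\end{equation}
The transmission is flat, and $\int\mathcal{T}\,dE/2\pi=\tau\sin^2(\pi\gamma)/\pi\gamma$. Because $\sum_j|a_j-\beta/2|$ is finite, setting $a_j=\beta/2$ for $j>J$ changes $g$ at each energy inside the band by an amount that vanishes as $J\to\infty$~\cite{teschl}. As $\mathcal{T}\le1$, the integral converges too. For $\pi\gamma=x_*$ we obtain
\begin{equation}
\lim_{J\to\infty}\lim_{V\to0}\frac{I_p}{qV}=\frac\kappa4\tanh\frac{\omega}{4T}.
\label{best}
\end{equation}
For $T\ll\omega$ this is the first constant in Eq.~(\ref{main}). At any temperature it is at least a fraction $\tanh(\pi\kappa/4)>1/2$ of the bound.

Is the limit also sharp when $\cV$ is not small compared with $\omega$? Place $L$ copies of the pump in parallel, each with its own leads, with amplitude $\cV/L$ and with any phase. The currents add, and the total error in Eq.~(\ref{model}) is $O(q\cV^2/L\omega)$. Letting $L\to\infty$ shows that Eqs.~(\ref{ladder}) and (\ref{best}) are approached for every $\cV$ and $\omega$. In particular, the supremum at $T=0$ is exactly $\kappa q\cV/4$. With $L=2$ and weak driving, the same value is approached whatever the phase difference, so the optimum does not distinguish in-phase driving from driving in quadrature.

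Finally, take $n=1$, $a_j=\tau$ and $T=0$. The static problem is then a uniform chain with one half full and the other empty, for which $D$ grows only logarithmically in time~\cite{antal}. The parallel arrangement has $Q_c\to\cV/\omega$ and $D_c\to0$. Hence the threshold of $\hbar\omega$ per electron in Eq.~(\ref{noise}) cannot be raised.

To summarize, the current of any sinusoidally driven pump of noninteracting electrons obeys Eq.~(\ref{main}) to all orders in the amplitude. Both constants are sharp, and one pumping parameter suffices to approach them. For $k_BT\sim\hbar\omega$ our results fix the supremum only to within a factor of two. We have also not determined the optimum for a fixed number of gates with $V_i\gtrsim\hbar\omega$, where Eq.~(\ref{main}) remains valid but need not be reached. The proof does not cover interacting electrons.

\begin{thebibliography}{99}
\bibitem{notefilter} In the notation of Ref.~\cite{wwg}, the couplings $T_{k,\alpha}$ vanish outside an energy window, which lies below $\mu$ for the left lead and above $\mu$ for the right lead.
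\end{thebibliography}

\end{document}
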